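\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{proposition}{Proposition}
\def\g{\gamma}
\def\A{\mathbf A}
\def\C{\mathbf C}
\def\dd{\mathrm d}

\begin{document}

\title{Integrable Clebsch system and nonholonomic Chaplygin ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit algebraic map sends the Poisson bracket of the Chaplygin ball to a member of the linear Poisson pencil of the Clebsch system. For every value of the area integral, it sends the ball in the Brun field to the Clebsch system itself, after Chaplygin's change of time. We deduce bi-Hamiltonian structures, a Lax matrix and, for the free ball, canonical variables of separation at all levels of the area integral.
\end{abstract}

\section{Introduction}

In this paper we prove that the Chaplygin ball, free or in the Brun field, is the Clebsch system written in other variables and in another time. In these variables the nonholonomic Poisson bracket becomes linear. It belongs to the Poisson pencil of the Clebsch system, and the parameter of the pencil is $d=ma^2$, where $m$ and $a$ are the mass and the radius of the ball.

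The Chaplygin ball is a balanced ball with arbitrary moments of inertia which rolls without slipping on a plane \cite{ch03}. Kozlov showed that it remains integrable in the quadratic Brun field \cite{koz85}. Borisov and Mamaev found a nonlinear bracket which makes it Hamiltonian after a change of time \cite{bm01}. The Clebsch system is an integrable case of the motion of a rigid body in an ideal fluid, see \cite{fms21,kot92}.

On the zero level of the area integral $(\g,M)$, Tsiganov \cite{ts10} obtained a second Poisson structure for the ball, canonical variables of separation and a Poisson map to $e^*(3)$. On the same level Kozlov's system is separable \cite{fed86}, and the free ball is related to the Clebsch system when $(M,M)$ is fixed \cite{bm07}.

Less is known at $(\g,M)\neq0$. Chaplygin's reduction of the free ball to the zero level gives variables which are not canonical \cite{ts10}. The paper \cite{ts12} contains a partial separation of variables and a Poisson map to $e^*(3)$ which is singular at two points of the sphere. Bolsinov, Borisov and Mamaev \cite{bbm15} constructed a global isomorphism with $e^*(3)$, which involves elliptic integrals, and asked where the resulting system stands among the known integrable ones.

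The closest result to ours is due to Duistermaat \cite[Section 9.3]{du04}, who mapped the free ball, for any $(\g,M)$, to a geodesic flow on the group $E(3)$. When the field is absent our map is his, up to constant factors. Its Poisson property and its extension to the Brun field are, to our knowledge, new.

Section 2 fixes the notation. Section 3 contains the main results: the linearization of the bracket, a global algebraic isomorphism with $e^*(3)$, and the identification of Kozlov's system with the Clebsch system. In Section 4 we extend the separation theory of \cite{ts10} to arbitrary $(\g,M)$. Section 5 deals with related systems and with quantization.

\section{Equations of motion}

Let $\g$ be the unit vertical vector and $M$ the angular momentum about the contact point, both in the body frame. Let $\mathbf J$ be the inertia tensor and
\[
\A=(\mathbf J+d)^{-1}=\mathrm{diag}(a_1,a_2,a_3),\qquad \C=1-d\A=\mathbf J\A>0 .
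\]
We denote by $\mathbf B^\vee$ the cofactor matrix of $\mathbf B$. For symmetric $\mathbf B$,
\begin{equation}\label{cof}
\mathbf B\xi\times\mathbf B\eta=\mathbf B^\vee(\xi\times\eta).
\end{equation}
Put
\[
\ell=(\g,M),\qquad \rho=\sqrt{(\g,\C\g)},\qquad s=\frac{d\,(\A\g,M)}{\rho^2},\qquad K=M+s\g .
\]
The angular velocity is $\omega=\A K$, and the definitions give
\begin{equation}\label{K-id}
d\,(K,\A\g)=s,\qquad (K,\C\g)=\ell .
\end{equation}
By the first identity the linear map $M\mapsto K$ is invertible.

In the Brun field the ball moves according to
\begin{equation}\label{eqm}
\dot\g=\g\times\omega,\qquad \dot M=M\times\omega+\sigma^2\g\times\A^\vee\g,\qquad\sigma\in\mathbb R .
\end{equation}
Up to a constant, the potential is an arbitrary nonnegative multiple of $(\g,\mathbf J\g)$, and $\sigma=0$ is the free ball. Besides $\ell$, there are two integrals \cite{koz85}:
\[
H_1=(M,\omega)+\sigma^2(\g,\A^\vee\g),\qquad H_2=(M,M)-\sigma^2(\g,\A\g).
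\]

We use the following theorem of Borisov and Mamaev \cite{bm01,bm07}, written as in \cite{ts10}. The bracket
\begin{equation}\label{br}
\{M_i,M_j\}_d=\rho\,\varepsilon_{ijk}(M_k-s\g_k),\quad
\{M_i,\g_j\}_d=\rho\,\varepsilon_{ijk}\g_k,\quad \{\g_i,\g_j\}_d=0
\end{equation}
satisfies the Jacobi identity, $\ell$ is its Casimir function, and (\ref{eqm}) is equivalent to
\[
\frac{\dd f}{\dd\tau}=\frac12\{H_1,f\}_d,\qquad \dd\tau=\frac{\dd t}{\rho}.
\]
We write $P_d$ for the bivector of (\ref{br}). In vector form,
\begin{equation}\label{br-v}
\{f,\g\}_d=\rho\,\g\times\frac{\partial f}{\partial M},\qquad
\{f,M\}_d=\rho\,(M-s\g)\times\frac{\partial f}{\partial M}+\rho\,\g\times\frac{\partial f}{\partial\g}.
\end{equation}

We treat $\sigma$ as one more Casimir function, so the phase space is the six-dimensional manifold
$\mathcal M=\mathbb S^2\times\mathbb R^3\times\mathbb R$. Its symplectic leaves $\mathcal O_{\ell,\sigma}$ are the common levels of $\ell$ and $\sigma$. We also put
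\[
\kappa=\sqrt{\det\C},\qquad \hat\ell=\ell/\kappa,\qquad \hat\sigma=\sigma/\sqrt d .
\]

The Clebsch system with the same matrix $\A$ is
\begin{equation}\label{cl}
\frac{\dd U}{\dd\tau}=U\times\A U+W\times\A^\vee W,\qquad \frac{\dd W}{\dd\tau}=W\times\A U ,
\end{equation}
where $U,W\in\mathbb R^3$. Its integrals are $(U,W)$ and the coefficients of
\begin{equation}\label{R}
R(x)=\bigl(U,(x-\A)U\bigr)-\bigl(W,(x-\A)^\vee W\bigr)=-I_0x^2+I_1x-I_2 .
\end{equation}
In particular, $I_0=(W,W)$ and $I_2=(U,\A U)+(W,\A^\vee W)$.

\section{The Poisson brackets}

Below $\xi,\eta,\zeta$ are constant vectors, and $F_\xi=(F,\xi)$ for a vector function $F$.

\subsection{The linear Poisson pencil}

We first recall the bi-Hamiltonian structure of (\ref{cl}), see \cite{bb02,fms21}. Define bivectors $\Pi_\mu=\Pi_0-\mu\Pi'$ on $\mathbb R^6$ by
\begin{equation}\label{pen}
\begin{gathered}
\{U_\xi,U_\eta\}=\bigl(U,(1-\mu\A)(\xi\times\eta)\bigr),\qquad
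\{U_\xi,W_\eta\}=\bigl(W,\xi\times(1-\mu\A)\eta\bigr),\\
\{W_\xi,W_\eta\}=-\mu\,(U,\xi\times\eta).
\end{gathered}
\end{equation}
Here $\Pi_0$ is the Lie--Poisson bivector on $e^*(3)$, and (\ref{cl}) is its flow with Hamiltonian $I_2/2$. At $\mu=d$ the rescaled variables
\begin{equation}\label{hat}
\hat M=\kappa^{-1}\C^{1/2}U,\qquad \hat N=d^{-1/2}\C^{-1/2}W
\end{equation}
satisfy the relations of the Lorentz algebra $so(3,1)$:
\begin{equation}\label{so31}
\{\hat M_i,\hat M_j\}=\varepsilon_{ijk}\hat M_k,\quad
\{\hat M_i,\hat N_j\}=\varepsilon_{ijk}\hat N_k,\quad
\{\hat N_i,\hat N_j\}=-\varepsilon_{ijk}\hat M_k .
\end{equation}
Their Casimir functions are
\begin{equation}\label{cas}
(\hat M,\hat N)=\frac{(U,W)}{\kappa\sqrt d},\qquad |\hat M|^2-|\hat N|^2=\frac{d}{\kappa^2}\,R(1/d).
\end{equation}
The same rescaling works for all small $\mu>0$. By polynomial dependence on $\mu$, every $\Pi_\mu$ is therefore a Poisson bivector with Casimir functions $(U,W)$ and $\mu^2R(1/\mu)$. Expansion in $\mu$ gives the Lenard chain
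\begin{equation}\label{len}
\Pi_0\dd I_0=0,\quad \Pi_0\dd I_1=-\Pi'\dd I_0,\quad \Pi_0\dd I_2=-\Pi'\dd I_1,\quad \Pi'\dd I_2=0 .
\end{equation}

\subsection{Linearization of the nonholonomic bracket}

Define $\Phi:\mathcal M\to\mathbb R^6$ by
\begin{equation}\label{Phi}
U=\rho K-\sigma\sqrt d\;\g\times\A\g,\qquad W=\sqrt d\;\g\times M+\sigma\rho\,\g .
\end{equation}
As $d\to0$ with $\A$ fixed, it becomes $U=M$, $W=\sigma\g$.

\begin{proposition}\label{p1}
The map $\Phi$ is a Poisson map from $(\mathcal M,P_d)$ to $(\mathbb R^6,\Pi_d)$. In other words, the nonholonomic brackets of the functions (\ref{Phi}) are given by (\ref{pen}) with $\mu=d$.
\end{proposition}

For the proof put $V=\g\times M$, $z=\g\times\C\g=-d\,\g\times\A\g$ and $T=W/\sqrt d$. Then
\[
U=\rho K+\hat\sigma z,\qquad T=V+\hat\sigma\rho\g,
\]
and
\begin{equation}\label{z-id}
z\times\g=\C\g-\rho^2\g .
\end{equation}
The second and third relations in (\ref{pen}) take the form
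\begin{equation}\label{goal}
\{T_\xi,U\}_d=T\times\C\xi,\qquad \{T_\xi,T_\eta\}_d=-(U,\xi\times\eta).
\end{equation}
Functions of $\g$ commute, so both sides of (\ref{goal}) have degree at most one in $\hat\sigma$.

\emph{Terms without $\hat\sigma$.} Let $X_\xi=\{V_\xi,\,\cdot\,\}_d$. The gradients of $V_\xi$ in $M$ and in $\g$ are $\xi\times\g$ and $M\times\xi$. By (\ref{br-v}),
\begin{gather*}
X_\xi\g=\rho\bigl(\xi-(\xi,\g)\g\bigr),\qquad X_\xi\rho=(\C\xi,\g)-\rho^2(\xi,\g),\\
X_\xi M=\rho\bigl((\xi,\g)M-(\xi,M)\g\bigr)-sX_\xi\g .
\end{gather*}
Hence
\[
X_\xi V=\rho\,\xi\times M-s\rho\,\g\times\xi=\xi\times\rho K ,
\]
which is the second relation in (\ref{goal}) at $\hat\sigma=0$. Next, $X_\xi K=\rho(\xi,\g)K$ modulo multiples of $\g$, so
\[
X_\xi(\rho K)=(\C\xi,\g)K+h\g
\]
with some function $h$. Apply $X_\xi$ to the identity $(\rho K,\C\g)=\rho\ell$:
\[
\ell(\C\xi,\g)+h\rho^2+\rho^2\bigl((K,\C\xi)-\ell(\xi,\g)\bigr)=\ell(\C\xi,\g)-\ell\rho^2(\xi,\g).
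\]
Thus $h=-(K,\C\xi)$ and $X_\xi(\rho K)=(\g\times K)\times\C\xi=V\times\C\xi$. This is the first relation at $\hat\sigma=0$.

\emph{Terms linear in $\hat\sigma$.} We have $X_\xi(\rho\g)=(\C\xi,\g)\g+\rho^2\bigl(\xi-2(\xi,\g)\g\bigr)$. Therefore the coefficient of $\hat\sigma$ in $\{T_\xi,T_\eta\}_d$ is
\[
\bigl(\eta,X_\xi(\rho\g)\bigr)-\bigl(\xi,X_\eta(\rho\g)\bigr)
=(\xi,\C\g)(\eta,\g)-(\eta,\C\g)(\xi,\g)=-(z,\xi\times\eta),
\]
as required. Now let $Y_\eta=\{\rho K_\eta,\,\cdot\,\}_d$. The gradient of $\rho K_\eta$ in $M$ is $\rho\eta+d\rho^{-1}(\eta,\g)\A\g$, so
\begin{equation}\label{Y}
Y_\eta\g=\rho^2\g\times\eta-(\eta,\g)z,\qquad Y_\eta\rho=-\rho\,(\eta,z).
\end{equation}
Also $X_\xi z=\rho\bigl(\xi\times\C\g+\g\times\C\xi-2(\xi,\g)z\bigr)$. The coefficient of $\hat\sigma$ in $\{T_\xi,U_\eta\}_d$ is then
\[
(\eta,X_\xi z)-\bigl(\xi,Y_\eta(\rho\g)\bigr)
=(\eta,\rho\g\times\C\xi)+\rho\,\bigl(\xi\times\eta,\;z\times\g-\C\g+\rho^2\g\bigr).
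\]
The last term vanishes by (\ref{z-id}), and (\ref{goal}) is proved.

\emph{The remaining relation.} By (\ref{goal}), $U_{\eta\times\zeta}=-\{T_\eta,T_\zeta\}_d$ and $\{U_\xi,T_\eta\}_d=T_{\xi\times\C\eta}$. The Jacobi identity gives
\[
\{U_\xi,U_{\eta\times\zeta}\}_d=\bigl(U,(\xi\times\C\eta)\times\zeta+\eta\times(\xi\times\C\zeta)\bigr)
=\bigl(U,\C(\xi\times(\eta\times\zeta))\bigr).
\]
Every vector has the form $\eta\times\zeta$, so this is the first relation in (\ref{pen}). $\square$

\subsection{Global reduction of the Poisson brackets}

From now on $\hat M$ and $\hat N$ are functions on $\mathcal M$, given by (\ref{hat}) and (\ref{Phi}). Let $\hat\g=\rho^{-1}\C^{1/2}\g$, which is a unit vector.

\begin{proposition}\label{p2}
For each fixed $\sigma$, the map $(\g,M)\mapsto(\hat\g,\hat M)$ is an algebraic diffeomorphism of $\mathbb S^2\times\mathbb R^3$ which takes the bracket (\ref{br}) to the Lie--Poisson bracket of $e^*(3)$. Moreover,
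\begin{equation}\label{GM}
(\hat\g,\hat M)=\hat\ell,\qquad \hat N=\hat\g\times\hat M+\hat\sigma\hat\g .
\end{equation}
\end{proposition}

Indeed, $\g\mapsto\hat\g$ is a diffeomorphism of the sphere, and for fixed $\g$ the map $M\mapsto\hat M$ is affine and invertible. The components of $\hat\g$ commute, and the brackets $\{\hat M_i,\hat M_j\}_d$ are given by (\ref{so31}). From (\ref{Y}) and (\ref{z-id}),
\[
\{U_\eta,\rho^{-1}\g\}_d=\rho^{-1}\bigl(\rho^2\g+z\times\g\bigr)\times\eta=\rho^{-1}\C\g\times\eta .
\]
Replace $\eta$ by $\kappa^{-1}\C^{1/2}\eta$ and use (\ref{cof}) with $\mathbf B=\C^{1/2}$. This gives $\{\hat M_\eta,\hat\g\}_d=\hat\g\times\eta$, the last relation of $e(3)$.

The first formula in (\ref{GM}) follows from $(U,\C\g)=\rho\ell$. By (\ref{cof}) and (\ref{z-id}),
\[
\hat\g\times\hat M=\rho^{-1}\C^{-1/2}(\g\times U)=\rho^{-1}\C^{-1/2}(\rho T-\hat\sigma\C\g)=\hat N-\hat\sigma\hat\g ,
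\]
which is the second. $\square$

At $\sigma=0$ this is the map of \cite[Proposition 7]{ts10}, where it is asserted to be Poisson for $\ell=0$. We see that this restriction is unnecessary, and that the elliptic integrals of \cite{bbm15} can be avoided. The second formula in (\ref{GM}) is the classical realization of the Lorentz algebra on the celestial sphere. It implies
\begin{equation}\label{orb}
|\hat M|^2-|\hat N|^2=\hat\ell^2-\hat\sigma^2,\qquad (\hat M,\hat N)=\hat\ell\hat\sigma .
\end{equation}
Equivalently, $Q=(\hat\ell+\mathrm i\hat\sigma)^2$, where $Q=\sum_k(\hat M_k+\mathrm i\hat N_k)^2$. The nonzero levels of $Q$ are the semisimple coadjoint orbits of $SO(3,\mathbb C)\simeq SO_0(3,1)$. Let $\mathcal M^*=\mathcal M\setminus\mathcal O_{0,0}$.

\begin{proposition}\label{p3}
If $(\ell,\sigma)\neq(0,0)$, then $\Phi$ is a symplectomorphism of $\mathcal O_{\ell,\sigma}$ onto the orbit (\ref{orb}). Its inverse is determined by
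\begin{equation}\label{inv}
\hat\g=\frac{\hat M\times\hat N+\hat\ell\hat M+\hat\sigma\hat N}{D},\qquad D=|\hat M|^2+\hat\sigma^2 .
\end{equation}
The map $\Phi:\mathcal M^*\to\{Q\neq0\}$ is an analytic two-sheeted covering.
\end{proposition}

On the set (\ref{orb}) we also have $D=|\hat N|^2+\hat\ell^2$, so $D>0$. By (\ref{GM}),
\[
\hat M\times\hat N=|\hat M|^2\hat\g-\hat\ell\hat M-\hat\sigma(\hat N-\hat\sigma\hat\g),
\]
which is (\ref{inv}). Conversely, take any point of (\ref{orb}) and define $\hat\g$ by (\ref{inv}). Then $(\hat\g,\hat M)=\hat\ell$ and
\[
D\,\hat\g\times\hat M=|\hat M|^2\hat N-\hat\ell\hat\sigma\hat M-\hat\sigma\hat M\times\hat N=D(\hat N-\hat\sigma\hat\g).
\]
So (\ref{GM}) holds. Squaring its second formula gives $|\hat N|^2=D|\hat\g|^2-\hat\ell^2$, whence $|\hat\g|=1$. By Proposition \ref{p2}, the pair $(\hat\g,\hat M)$ determines a unique point of $\mathcal O_{\ell,\sigma}$, and by Proposition \ref{p1} the resulting diffeomorphism is symplectic. Finally, near a point with $Q\neq0$ there are exactly two analytic branches of $\hat\ell+\mathrm i\hat\sigma=\sqrt Q$, and each gives an analytic local inverse of $\Phi$. $\square$

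The construction of the inverse uses only $D>0$. It therefore also works at $\ell=\sigma=0$ when $\hat M\neq0$.

\subsection{Bi-Hamiltonian structure and Lax matrix}

Write $\chi(x)=\det(x-\A)=x^3-\alpha_1x^2+\alpha_2x-\alpha_3$.

\begin{proposition}\label{p4}
For all $\ell$ and $\sigma$, the map $\Phi$ sends solutions of (\ref{eqm}), taken in the time $\tau$, to solutions of the Clebsch system (\ref{cl}). The integrals are related by $(U,W)=\sigma\ell$ and
\begin{equation}\label{RH}
R(x)=(1-dx)(xH_2-H_1)+d\ell^2x^2-\sigma^2\bigl(x^2-\alpha_1x+d\alpha_2x-d\alpha_3\bigr).
\end{equation}
The pull-back $\tilde P$ of $\Pi'$ is an analytic Poisson bivector on all of $\mathcal M^*$, compatible with $P_d$, and
\begin{equation}\label{biham}
P_d\,\dd H_1=-\tilde P\,\dd I_1,\qquad I_1=H_2+d\,H_1+\sigma^2(\alpha_1-d\alpha_2).
\end{equation}
Both bivectors restrict to the set $\sigma=0$, $\ell\neq0$, that is, to the free ball.
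\end{proposition}

We begin with the integrals. Directly from (\ref{Phi}),
\begin{equation}\label{I0}
I_0=d\bigl((M,M)-\ell^2\bigr)+\sigma^2\rho^2=d(H_2-\ell^2)+\sigma^2 .
\end{equation}
To compute $I_2$ we use $V=\g\times K$ and two consequences of (\ref{cof}):
\[
(V,\A^\vee V)=(\g,\A\g)(K,\A K)-(K,\A\g)^2,\qquad \A(\g\times\A\g)=\A^\vee\g\times\g .
\]
In view of (\ref{K-id}), the coefficients of $1$, $\sigma$ and $\sigma^2$ in $I_2$ are
\begin{gather*}
\rho^2(K,\A K)+d(V,\A^\vee V)=(K,\A K)-s^2/d=(M,\omega),\\
2\rho\sqrt d\,\bigl((V,\A^\vee\g)-(K,\A^\vee\g\times\g)\bigr)=0,\\
d(\g\times\A\g,\A^\vee\g\times\g)+\rho^2(\g,\A^\vee\g)=(\g,\A^\vee\g)-d\alpha_3 .
\end{gather*}
Hence
\begin{equation}\label{I2}
I_2=H_1-d\alpha_3\sigma^2 .
\end{equation}
By (\ref{cas}) and (\ref{orb}), $(U,W)=\sigma\ell$ and $d\,R(1/d)=\ell^2-\kappa^2\sigma^2/d$, where $\kappa^2=1-d\alpha_1+d^2\alpha_2-d^3\alpha_3$. So the two sides of (\ref{RH}) have the same coefficient of $x^2$ and the same values at $x=0$ and $x=1/d$. This proves (\ref{RH}).

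By (\ref{I2}), the functions $H_1$ and $I_2$ differ by a Casimir function of $P_d$. By Proposition \ref{p1}, $\Phi$ sends the field $P_d\dd H_1$ to $\Pi_d\dd I_2$. The chain (\ref{len}) gives
\[
\Pi_d\dd I_2=\Pi_0\dd I_2=-\Pi'\dd I_1 .
\]
The first equality yields (\ref{cl}). By Proposition \ref{p3}, the whole pencil can be pulled back to $\mathcal M^*$, and the second equality yields (\ref{biham}). Finally, the set $\sigma=0$, $\ell\neq0$ is an open and regular part of the zero level of the common Casimir function $\sigma\ell$. So both bivectors are tangent to it. $\square$

Thus, on each leaf in $\mathcal M^*$, the ball is an Euler top on $so(3,1)$ with two diagonal quadratic integrals $I_0$ and $I_2$. This is a real form of the Schottky--Manakov top, whose linear relation to the Clebsch system is known from \cite{bob86}. It identifies the system in the third concluding question of \cite{bbm15}.

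Every explicit solution of (\ref{cl}), in particular K\"otter's generic solution in genus two theta functions \cite{kot92}, now gives $\g(\tau)$ and $M(\tau)$ by the algebraic formula (\ref{inv}). The physical time is $t=\int\rho\,\dd\tau$.

In \cite[Section 6.2]{ts10} it was conjectured that Kozlov's system needs a curve of higher genus and a deformed Lax matrix. In fact Perelomov's matrix for the Clebsch system \cite{per81} can be used unchanged. Define skew-symmetric matrices by $\mathbf U\xi=\xi\times U$ and $\mathbf\Omega\xi=\xi\times\A U$.

\begin{proposition}
For all $\ell$ and $\sigma$, equations (\ref{eqm}) imply
\[
\frac{\dd\mathbf L}{\dd t}=\frac1\rho\,[\mathbf\Omega-\lambda\A^\vee,\mathbf L],\qquad
\mathbf L=\lambda\A+\mathbf U+\frac{W\otimes W}{\lambda},
\]
and $\det(\lambda x-\mathbf L)=\lambda^3\chi(x)+\lambda R(x)-\lambda^{-1}\sigma^2\ell^2$.
\end{proposition}

The terms with $\lambda^2$ and $\lambda$ vanish because $[\A^\vee,\A]=0$ and $[\mathbf\Omega,\A]=[\A^\vee,\mathbf U]$. The terms with $\lambda^0$ and $\lambda^{-1}$ follow from the two equations (\ref{cl}). For the determinant use $\det(\mathbf B-\mathbf U)=\det\mathbf B+(U,\mathbf BU)$ with the symmetric matrix $\mathbf B=\lambda(x-\A)-\lambda^{-1}W\otimes W$. $\square$

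\section{Separation of variables at arbitrary $(\g,M)$}

In this section the ball is free, $\sigma=0$, and $a_1<a_2<a_3$. If $\g\times M=0$, then $W=0$ and (\ref{cl}) is the ordinary Euler top. So we work on the invariant open set $\mathcal U\subset\mathbb S^2\times\mathbb R^3$ where $\g\times M\neq0$, and put
\[
\nu=\frac{\g\times M}{|\g\times M|},\qquad \hat\nu=\frac{\hat N}{|\hat N|}=\frac{\C^{-1/2}\nu}{|\C^{-1/2}\nu|}.
\]
Since $\hat N=(|\hat M|^2-\hat\ell^2)^{1/2}\hat\nu$, formula (\ref{inv}) shows that $(\nu,U,\ell)$ is an analytic diffeomorphism of $\mathcal U$ onto the manifold
\begin{equation}\label{chart}
|\nu|=1,\qquad (\nu,U)=0,\qquad (U,\C U)>\ell^2 .
\end{equation}

At $(U,W)=0$ the Clebsch system separates in elliptic coordinates with respect to $\Pi_0$, as the Neumann system does, see \cite{ped02}. We show that these coordinates, with other momenta, are canonical for the nonholonomic bracket.

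\subsection{Elliptic coordinates}

Where $\nu_1\nu_2\nu_3\neq0$, define $a_1<u_1<a_2<u_2<a_3$ by
\begin{equation}\label{ell}
e(x)=\sum_{k=1}^3\frac{\nu_k^2}{x-a_k}=\frac{(x-u_1)(x-u_2)}{\chi(x)} .
\end{equation}
Equivalently, $\bigl(\nu,(x-\A)^\vee\nu\bigr)=(x-u_1)(x-u_2)$. The vectors
\[
E_i=\frac{\partial\nu}{\partial u_i}=\frac12(u_i-\A)^{-1}\nu
\]
are orthogonal to each other and to $\nu$. For $\{i,j\}=\{1,2\}$,
\begin{equation}\label{E}
\A E_i=u_iE_i-\frac\nu2,\qquad |E_i|^2=-\frac{e'(u_i)}4=-\frac{u_i-u_j}{4\chi(u_i)} .
\end{equation}

\begin{proposition}
For every $\ell$, the coordinates $u_1,u_2$ and the momenta
\begin{equation}\label{mom}
p_i=\frac{(U,\nu\times E_i)}{1-du_i},\qquad U=\rho K,
\end{equation}
are canonical: $\{u_i,p_j\}_d=\delta_{ij}$ and $\{u_1,u_2\}_d=\{p_1,p_2\}_d=0$.
\end{proposition}

Let $f$ and $g$ be functions of $\hat N$, homogeneous of degree zero. Their gradients are orthogonal to $\hat N$, so $\nabla f\times\nabla g$ is parallel to $\hat N$. Since $(\hat M,\hat N)=0$, relations (\ref{so31}) give $\{f,g\}_d=-(\hat M,\nabla f\times\nabla g)=0$. Also, $\hat M$ commutes with $|\hat N|$.

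Hence $(\hat\nu,\hat M)$ satisfy the relations of $e(3)$, with $|\hat\nu|=1$ and $(\hat\nu,\hat M)=0$. They identify each level of $\ell$ in $\mathcal U$ with the domain $|\hat M|>|\hat\ell|$ in the canonical cotangent bundle $T^*\mathbb S^2$. By (\ref{cof}), the Liouville form of this bundle is
\[
\theta=(\hat M,\hat\nu\times\dd\hat\nu)=\frac{\bigl(U,\C(\nu\times\dd\nu)\bigr)}{(\nu,\C^\vee\nu)} .
\]
The denominator equals $(1-du_1)(1-du_2)$. The vector $\nu\times E_i$ is parallel to $E_j$, and $(U,\nu)=0$. So (\ref{E}) gives
\[
\bigl(U,\C(\nu\times E_i)\bigr)=(1-du_j)(U,\nu\times E_i).
\]
Therefore $\theta=p_1\dd u_1+p_2\dd u_2$. $\square$

\subsection{Separation relations}

\begin{proposition}
For every $\ell$, the pairs $(x,y)=(u_i,p_i)$ satisfy
\begin{equation}\label{sep}
4(1-dx)(a_1-x)(a_2-x)(a_3-x)\,y^2=xH_2-H_1+\frac{d\ell^2x^2}{1-dx}.
\end{equation}
\end{proposition}

At $x=u_i$ the term with $W$ in (\ref{R}) vanishes. Expanding $U$ in the basis $E_1,E_2$ and using (\ref{E}), we get
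\[
R(u_i)=\bigl(U,(u_i-\A)U\bigr)=(u_i-u_j)\frac{(U,\nu\times E_i)^2}{|E_i|^2}=-4\chi(u_i)(1-du_i)^2p_i^2 .
\]
Comparison with (\ref{RH}) at $\sigma=0$ gives (\ref{sep}). $\square$

At $\ell=0$ this is the relation of \cite[Proposition 8]{ts10}, although our coordinates are built from $\g\times M$ rather than from $\g$. A nonzero area integral only adds a rational St\"ackel potential.

Put $w_i=2(1-du_i)\chi(u_i)p_i$. The points $(u_i,w_i)$ lie on the curve $w^2=-\chi(x)R(x)$, which generically has genus two. Solving (\ref{sep}) for $H_1$ we find
\[
\frac{\dd u_i}{\dd\tau}=-\frac12\frac{\partial H_1}{\partial p_i}=\frac{2u_jw_i}{u_i-u_j}.
\]
This gives the Abel--Jacobi equations without Chaplygin's reduction to $\ell=0$:
\[
\frac{\dd u_1}{w_1}+\frac{\dd u_2}{w_2}=-2\,\dd\tau,\qquad
\frac{u_1\dd u_1}{w_1}+\frac{u_2\dd u_2}{w_2}=0 .
\]

\subsection{Darboux--Nijenhuis coordinates}

The function $\ell$ is not a Casimir function of $\tilde P$. We now construct a second bivector for which it is one, as in \cite[Proposition 5]{ts10}. We take the vector field used there for the Euler top and write it in the variables (\ref{chart}):
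\[
Z\nu=0,\qquad Z\ell=0,\qquad ZU=\nu\times\A(\nu\times U).
\]

\begin{proposition}
The Lie derivative $P'_d=\mathcal L_ZP_d$ is an analytic Poisson bivector on $\mathcal U$, compatible with $P_d$, and $P_d'\dd\ell=0$. For every $\ell$, the integrals $H_1,H_2$ are in involution with respect to both brackets, and
\[
P_d'\dd H_i=P_d\sum_{j=1}^2F_{ij}\,\dd H_j,\qquad
F=\begin{pmatrix}0&(\nu,\A^\vee\nu)\\-1&\mathrm{tr}\A-(\nu,\A\nu)\end{pmatrix}.
\]
The eigenvalues of $F$ are $u_1$ and $u_2$.
\end{proposition}

The field $Z$ is analytic on $\mathcal U$. So it suffices to check the identities on the dense set $\nu_1\nu_2\nu_3\neq0$, where $(u,p,\ell)$ are local coordinates. By (\ref{E}),
\[
Z(U,\nu\times E_i)=(\nu\times U,\A E_i)=-u_i(U,\nu\times E_i).
\]
Thus $Z=-\sum u_ip_i\,\partial/\partial p_i$, and
\[
P_d=\sum_{i=1}^2\frac{\partial}{\partial u_i}\wedge\frac{\partial}{\partial p_i},\qquad
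P_d'=\sum_{i=1}^2u_i\,\frac{\partial}{\partial u_i}\wedge\frac{\partial}{\partial p_i}.
\]
Every linear combination of these bivectors is Poisson and annihilates $\dd\ell$.

By (\ref{sep}), the form $\beta_i=u_i\dd H_2-\dd H_1$ is a combination of $\dd u_i$, $\dd p_i$ and $\dd\ell$. So both bivectors vanish on the pair $\beta_1,\beta_2$, which is the involution of $H_1$ and $H_2$. Moreover, $P_d'\beta_i=u_iP_d\beta_i$. Solving these two equations gives
\[
P_d'\dd H_1=u_1u_2P_d\dd H_2,\qquad P_d'\dd H_2=(u_1+u_2)P_d\dd H_2-P_d\dd H_1 .
\]
By (\ref{ell}), $u_1u_2=(\nu,\A^\vee\nu)$ and $u_1+u_2=\mathrm{tr}\A-(\nu,\A\nu)$. $\square$

\section{Generalizations}

\subsection{Related systems}

The proofs use only that $d>0$ and $\C>0$. The Veselova top with the constraint $(\omega,\g)=\ell$ has the bracket (\ref{br}), with $\C$ equal to its inverse inertia tensor, and the Hamiltonian $(H_2-d\,H_1)/2$ at $\sigma=0$, see \cite{bbm15,ts12}. So it separates in the same variables for every $\ell$.

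For the opposite sign of the Brun potential we take $\sigma$ imaginary. Proposition \ref{p1}, equations (\ref{cl}) and (\ref{RH}), and the Lax equation remain valid, since they are polynomial identities in $\sigma$. The vectors $U,W$ are then complex, and we do not claim the global real statements in this case.

\subsection{Quantum integrals}

Fix $\ell$ and $\sigma$ with $2\hat\ell/\hbar\in\mathbb Z$. The unitary principal series of $SL(2,\mathbb C)$, see \cite{nai64}, acts on sections of the line bundle of degree $2\hat\ell/\hbar$ over the sphere of $\hat\g$. Its generators are the angular momentum operators $\hat M$ of a Dirac monopole, with $(\hat\g,\hat M)=\hat\ell$, and the symmetrized form of (\ref{GM}),
\[
\hat N=\tfrac12(\hat\g\times\hat M-\hat M\times\hat\g)+\hat\sigma\hat\g .
\]
Their commutators are $\mathrm i\hbar$ times the brackets (\ref{so31}). Formulas (\ref{hat}), (\ref{I0}) and (\ref{I2}) now define second order operators $H_1$ and $H_2$. No choice of ordering is needed, since $I_0$ and $I_2$ are combinations of squares of generators. The compact analogue is the quantum Euler--Manakov top \cite{kk91}.

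\begin{proposition}
The operators $H_1$ and $H_2$ commute.
\end{proposition}

Consider $[I_0,I_2]$ in the enveloping algebra. It has degree at most two, because $I_0$ and $I_2$ Poisson commute. It is invariant under the three automorphisms which change the signs of $U_i,W_i,U_j,W_j$ for a pair $i\neq j$. By the Poincar\'e--Birkhoff--Witt theorem it is therefore a combination of $1$, $U_i^2$, $W_i^2$ and $U_iW_i=W_iU_i$.

The anti-automorphism which changes the signs of all generators fixes these elements. It also fixes $I_0$ and $I_2$, so it changes the sign of their commutator. Hence $[I_0,I_2]=0$. $\square$

\section{Conclusion}

For a fixed matrix $\A$, the Chaplygin balls with different $d$, $\ell$ and $\sigma$ are carried by $\Phi$ to one Clebsch system. The parameter $d$ selects a bracket in its pencil, while $\ell$ and $\sigma$ select a symplectic leaf. This removes the condition $(\g,M)=0$ from the bi-Hamiltonian structure, the canonical separation of variables and the reduction of the bracket in \cite{ts10}.

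By Proposition \ref{p2}, every integrable system on $e^*(3)$ with polynomial integrals, including the Kowalevski top, has an algebraic counterpart for the bracket (\ref{br}). In general its kinetic energy is not that of the ball, and we do not know which of these counterparts describe rolling bodies.

\end{document}
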